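\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\AtBeginDocument{\def\vec#1{\boldsymbol{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Th}{\mu_{\mathrm{Th}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vol}{vol}

\title{On uniformity in Mirzakhani's curve counting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Mirzakhani's asymptotic formula for closed geodesics of a given type holds uniformly in the type, in the optimal range, and that it allows independent length bounds of arbitrary relative size on the components of a multicurve. By a hyperbola method we deduce an asymptotic formula $cB^a(\log B)^{b-1}$ for simple multicurves ordered by any product of positive powers of the lengths of their components.
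\end{abstract}

\subjclass[2020]{32G15 (57K20, 37A40, 11P21)}

\maketitle

\section{Introduction}

The number of closed geodesics on a hyperbolic surface of genus $g$ with $n$ cusps grows exponentially with their length. Those of one topological type, that is, in one orbit of the mapping class group, are much rarer and much harder to count. After work of McShane and Rivin \cite{MR} on the punctured torus, Mirzakhani proved that the number of geodesics of type $\gamma$ and length at most $L$ is asymptotic to a multiple of $L^{6g-6+2n}$, first for simple $\gamma$ \cite{Mir08} and then in general \cite{Mir16}.

Her theorem has been extended to other notions of length by Erlandsson, Parlier and Souto \cite{EPS} and to filling currents by Rafi and Souto \cite{RS}, and it has been reproved by Erlandsson and Souto \cite{ESbook}. Error terms were obtained by Eskin, Mirzakhani and Mohammadi \cite{EMM} for simple curves and by Arana-Herrera \cite{AH2} for filling ones. Wolpert conjectured that multicurves can also be counted with a separate bound $u_iL$ on each component, for fixed $u_i>0$ (see \cite{AH1}). This is known for pants decompositions by Mirzakhani \cite{Mir16}, for simple multicurves by Arana-Herrera \cite{AH1} and Liu \cite{Liu}, and for all multicurves by Erlandsson and Souto \cite{ES24}.

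In all of these results the type is fixed, and the bounds on the components grow in proportion. Two questions are thus left open. First, how large must $L$ be in terms of $\gamma$ before the asymptotic formula becomes valid? Second, what happens if the components have lengths of different orders of magnitude? The second question cannot be avoided if, for instance, pants decompositions are ordered by the product of their cuff lengths. This is the analogue for the mapping class group of counting rational flags by anticanonical height, as done by Franke, Manin and Tschinkel \cite{FMT}. Decompositions with comparable cuffs make up a vanishing proportion of that count as soon as there are two cuffs.

In this article we answer both questions.

\subsection{Counting with independent length bounds}
Let $S$ be a connected oriented surface of genus $g$ with $n$ punctures and of complexity $\xi=\xi(S)=3g-3+n\ge1$, and put $h=2\xi$. We write $\Mod$ for its pure mapping class group, $\Tc$ for the Teichm\"uller space of complete hyperbolic metrics of finite area, $\Mc=\Tc/\Mod$, and $\mathrm dY$ for the Weil--Petersson measure. Fix $X\in\Tc$. A \emph{curve} is a primitive closed geodesic, not necessarily simple, or its free homotopy class. A \emph{multicurve} is a non-zero finite combination of curves with positive coefficients.

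Fix a compact set $K\subseteq X$ that contains all simple closed geodesics, and call a multicurve \emph{admissible} if its whole $\Mod$-orbit lies in $K$. If $S$ is closed we take $K=X$, and every multicurve is admissible. In general the condition only limits the depth of excursions into the cusps, and any given multicurve is admissible once $K$ is large enough.

Let $\Cc$ be the cone of geodesic currents whose $\Mod$-orbit is supported in $K$. It contains the admissible multicurves and the space $\ML$ of measured laminations, which carries the Thurston measure $\Th$. A \emph{length function} is a continuous function $F\colon\Cc\to\RR_{\ge0}$ that is homogeneous of degree $1$ and vanishes only at $0$. The hyperbolic length $\ell_Y$, for $Y\in\Tc$, is an example. Put
\begin{equation*}
c_F=\Th(\{F\le1\})\Big/\int_{\Mc}\Th(\{\ell_Y\le1\})\dd Y,
\end{equation*}
where the integral is finite by \cite{Mir08}.

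For a tuple $\vec\gamma=(\gamma_1,\dots,\gamma_k)$ of admissible multicurves, which may intersect each other, and for $\vec L\in\RR_{>0}^k$, we consider the counting function
\begin{equation*}
N_F(\vec\gamma;\vec L)=\sharp\{\vec\alpha\in\Mod\cdot\vec\gamma : F(\alpha_i)\le L_i\text{ for }1\le i\le k\},
\end{equation*}
which we denote by $N_Y(\vec\gamma;\vec L)$ if $F=\ell_Y$. Its average over moduli space and the leading part of this average are
\begin{equation}\label{eq:v}
V(\vec\gamma;\vec L)=\int_{\Mc}N_Y(\vec\gamma;\vec L)\dd Y
\quad\text{and}\quad
v(\vec\gamma;\vec L)=\lim_{r\to\infty}r^{-h}V(\vec\gamma;r\vec L).
\end{equation}
We shall see that the limit exists and is positive.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and let $F$ be a length function. For every $\varepsilon>0$ there is $T=T(X,K,F,k,\varepsilon)$ such that
\begin{equation*}
\left|\frac{N_F(\vec\gamma;\vec L)}{c_F\,v(\vec\gamma;\vec L)}-1\right|\le\varepsilon
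\end{equation*}
for all $k$-tuples $\vec\gamma$ of admissible multicurves and all $\vec L$ with $L_i\ge T\ell_X(\gamma_i)$ for $1\le i\le k$.
\end{theorem}

For $k=1$ we have $v(\gamma;L)=v(\gamma;1)L^h$. On a closed surface, Mirzakhani's formula therefore holds simultaneously for all curves $\gamma$, however complicated, as soon as $L$ is a large multiple of the length of the shortest curve of type $\gamma$. This range is optimal, since below that length there is nothing to count. For fixed $\vec\gamma$, the theorem gives an asymptotic formula as $\min_iL_i\to\infty$, with no condition on the ratios $L_i/L_j$.

The latter statement allows us to count by products of lengths. Let $\gamma_1,\dots,\gamma_k$ be distinct, pairwise disjoint simple curves, and let $w_1,\dots,w_k>0$. Write $S_i$ for the component of $S\setminus\bigcup_{j\ne i}\gamma_j$ that contains $\gamma_i$, and set
\begin{equation*}
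a=\max_{1\le i\le k}\frac{2\xi(S_i)}{w_i}.
\end{equation*}
Let $b$ be the largest size of a set $J$ of indices attaining this maximum such that no component of $S\setminus\bigcup_i\gamma_i$ of positive complexity is adjacent to two of the curves $\gamma_j$, $j\in J$.

\begin{theorem}\label{thm:product}
In this situation, for every length function $F$ there is $c>0$ such that
\begin{equation*}
\sharp\Bigl\{\vec\alpha\in\Mod\cdot\vec\gamma:\prod_{i=1}^kF(\alpha_i)^{w_i}\le B\Bigr\}\sim cB^a(\log B)^{b-1}
\qquad(B\to\infty).
\end{equation*}
If $\vec\gamma$ is a pants decomposition and $w_1=\dots=w_k=1$, then the right-hand side is
\begin{equation}\label{eq:pants}
\frac{2^{\xi-1}c_F\,v(\vec\gamma;\vec1)}{(\xi-1)!}\,B^2(\log B)^{3g-4+n}.
\end{equation}
\end{theorem}

We obtain no rate of convergence in either theorem, because the proof passes through a compactness argument.

\subsection{The method}
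As in \cite{Mir08}, we show that the limits of rescaled counting measures are governed by $\Th$, and we find the constant by integrating over $\Mc$. For a fixed simple curve, the counting measure is dominated by that of all integral laminations, so its limits are absolutely continuous. Such a comparison is lost here, since the orbits that we count may have density tending to zero.

Instead, we prove that $V(\vec\gamma;\vec L)$ is almost homogeneous and receives little from the thin part of $\Mc$, uniformly in all the data. The first property comes from playing the convexity theorem of Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS} against Thurston's stretch maps \cite{Thu}. For the second we adapt the non-divergence argument of Minsky and Weiss \cite{MW}. This is done in Section~\ref{sec:average}.

In Section~\ref{sec:fixed} we use these estimates to exclude the singular measures in the classification of Lindenstrauss and Mirzakhani \cite{LM}. Related characterizations of $\Th$, by homogeneity, are in \cite{LM,EM}. The passage from laminations to tuples follows \cite{ES24}.

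In Section~\ref{sec:product} we prove Theorem~\ref{thm:product} by cutting a hyperbolic region into boxes, as in the hyperbola methods of Blomer and Br\"udern \cite{BB}, Pieropan and Schindler \cite{PS}, and Mitankin, Sch\"afer, Schindler and Wilsch \cite{MSSW}. These assume a quantitative saving on boxes, so we prove the qualitative version that we need.

\subsection{Notation and conventions}
We write $\iota$ for the intersection form, and we use the following standard facts about currents, for which see \cite{ESbook}. The cone $\Cc$ is metrizable, and $\ell_X$ is proper on it. The form $\iota$ is continuous on $\Cc\times\Cc$, so that
\begin{equation}\label{eq:intersection}
\iota(\lambda,\lambda')\ll\ell_X(\lambda)\ell_X(\lambda').
\end{equation}
A current $\lambda\in\Cc$ lies in $\ML$ if and only if $\iota(\lambda,\lambda)=0$. The measure $\Th$ is homogeneous of degree $h$.

We let $\Mc_\varepsilon\subset\Mc$ be the set of surfaces with a curve shorter than $\varepsilon$. Its complement is compact. Curves of length at most $1$ are simple and pairwise disjoint, so a surface has at most $\xi$ of them. Finally, we put
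\begin{equation*}
T(\vec\gamma;\vec L)=\min_{1\le i\le k}L_i/\ell_X(\gamma_i).
\end{equation*}
Implicit constants may depend on $X$, $K$ and $k$. In Sections~\ref{sec:average} and~\ref{sec:fixed} they never depend on $\vec\gamma$ or $\vec L$.

\section{The average over moduli space}\label{sec:average}

Throughout this section $\vec\gamma$ is a tuple of admissible multicurves, which we omit from the notation. Our goal is the following result.

\begin{theorem}\label{thm:average}
The limit $v(\vec L)$ in \eqref{eq:v} exists and is positive, and $v(r\vec L)=r^hv(\vec L)$ for $r>0$. There is $T_0=T_0(X,K)$ such that the following estimates hold whenever $T=T(\vec\gamma;\vec L)\ge T_0$:
\begin{align}
V(\vec L)&=v(\vec L)\bigl(1+O(T^{-1/2})\bigr),\label{eq:homogeneous}\\
\int_{\Mc_\varepsilon}N_Y(\vec L)\dd Y&\ll\varepsilon\,v(\vec L)\qquad\text{for }0<\varepsilon\le1/2,\label{eq:thin}\\
N_F(\vec L)&\ll_Fv(\vec L)\qquad\text{for every length function }F.\label{eq:upper}
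\end{align}
\end{theorem}

We first state the results on which the proof rests. Let $P$ be a pants decomposition, and complete it to a maximal lamination with finitely many leaves. For $p\in P$, let $\ell_p$ be the length of $p$ and $\tau_p$ the shear along this closed leaf. The latter depends only on the marked structure on the union of the pairs of pants adjacent to $p$.

\begin{enumerate}
\item[(A)] The functions $(\ell_p,\tau_p)_{p\in P}$ are Fenchel--Nielsen coordinates $\Tc\cong\RR_{>0}^\xi\times\RR^\xi$ that differ from the shear coordinates by a linear isomorphism. The length of every curve is a convex function in these coordinates \cite[Thms.~1.1 and~1.3]{BBFS}. Up to normalization, $\mathrm dY=\prod_p\mathrm d\ell_p\dd\tau_p$ \cite{Wol}.
\item[(B)] For $r\ge1$, let $rY$ be the point whose coordinates are $r$ times those of $Y$. Thurston's stretch map $Y\to rY$ is $r$-Lipschitz \cite[\S\S\,4 and~9]{Thu}. Hence $\ell_{rY}(\alpha)\le r\ell_Y(\alpha)$ for every curve $\alpha$.
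\item[(C)] Let $Q'$ be a connected surface with boundary. The Weil--Petersson volume of its moduli space with boundary lengths $\vec x$ is a polynomial $V_{Q'}(\vec x)=\sum_{|\vec d|_1\le\xi(Q')}c_{\vec d}\,\vec x^{2\vec d}$ in which every $c_{\vec d}$ is positive \cite{Mir07}. Punctures count as boundary components of length $0$.
\end{enumerate}

We also need two classical inequalities for twist flows, and we recall their proof.

\begin{lemma}\label{lem:twist}
Let $Y_t$ be obtained from $Y\in\Tc$ by a twist of length $t$ along a simple curve $\delta$. Then every multicurve $\alpha$ satisfies
\begin{equation*}
|\ell_{Y_t}(\alpha)-\ell_Y(\alpha)|\le|t|\,\iota(\alpha,\delta)\le\ell_{Y_t}(\alpha)+\ell_Y(\alpha).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is a curve crossing $\delta$. For the first inequality, close up the broken geodesic by segments of $\delta$.

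For the second, let $\delta_j$ be the successive lifts of $\delta$ crossed by a lift of $\alpha$, oriented coherently. The strip between $\delta_j$ and $\delta_{j+1}$ is the same for $Y$ and $Y_t$, and the two geodesic representatives cross it in segments $\sigma_j$ and $\sigma_j'$. Let $u_j$ and $u_j'$ be the signed distances from $\sigma_j$ to $\sigma'_j$ along $\delta_j$ and $\delta_{j+1}$. The triangle inequality gives $|u_j-u_j'|\le|\sigma_j|+|\sigma_j'|$; if $u_j$ and $u_j'$ have opposite signs, apply it at the point where the segments cross. On the other hand, $u_{j+1}-u'_j=\pm t$ with a sign independent of $j$. Now sum over one period.
\end{proof}

\subsection{Reduction to a convex set}\label{sec:reduction}
Take a regular neighbourhood of the union of all geodesics occurring in $\vec\gamma$, and let $\beta$ be the set of simple curves isotopic to one of its boundary components. These curves cross neither each other nor $\vec\gamma$. Let $R$ be the union of the components of $S\setminus\beta$ that contain a curve of $\vec\gamma$, and let $Q$ be the union of the others. Then every curve of $\vec\gamma$ belongs to $\beta$ or lies in $R$, and $\vec\gamma$ fills each component of $R$.

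Let $G\subseteq\Mod$ be generated by the Dehn twists about $\beta$ and the mapping classes supported in $Q$. A filling system of curves has finite stabilizer, so $G$ has finite index in the stabilizer of $\vec\gamma$.

Choose a pants decomposition $P=\beta\cup P_R\cup P_Q$ with $P_R$ in $R$ and $P_Q$ in $Q$. Put $\vec x=(\ell_p)_{p\in\beta}$, and let
\begin{equation*}
z=\bigl(\vec x,(\ell_p,\tau_p)_{p\in P_R}\bigr)\in Z=\RR_{>0}^{\beta}\times(\RR_{>0}\times\RR)^{P_R}.
\end{equation*}
This vector records exactly the lengths of $\beta$ and the marked structure on $R$. It is therefore $G$-invariant, and it determines the lengths $\ell_z(\gamma_i)$. We write $z_0$ for the image of $X$ in $Z$. By (A), the set
\begin{equation*}
A(\vec L)=\{z\in Z:\ell_z(\gamma_i)\le L_i\text{ for }1\le i\le k\}
\end{equation*}
is convex. Let $\tilde A(\vec L)$ be its preimage in $\Tc/G$. Unfolding the sum over the orbit gives
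\begin{equation}\label{eq:unfold}
\int_{\Mc}f(Y)N_Y(\vec L)\dd Y=\int_{\tilde A(\vec L)}f\dd\vol
\end{equation}
for all measurable $f\ge0$ on $\Mc$, where $\vol$ is a multiple of the Weil--Petersson measure on $\Tc/G$. The multiple depends on $\vec\gamma$ but not on $\vec L$ or $f$.

Integrating over the twists along $\beta$ and the moduli spaces of the components $Q'$ of $Q$, as in \cite{Mir07}, shows that $\vol$ projects to the measure $W(\vec x)\dd z$ on $Z$, where
\begin{equation}\label{eq:W}
W(\vec x)=\kappa\prod_{p\in\beta}x_p\prod_{Q'}V_{Q'}(\vec x).
\end{equation}
Here $V_{Q'}$ is evaluated at the boundary lengths of $Q'$. The constant $\kappa>0$ depends on $\vec\gamma$, but it occurs on both sides of every estimate below. Apart from it, there are only finitely many possibilities for $W$. In particular,
\begin{equation*}
V(\vec L)=\int_{A(\vec L)}W(\vec x)\dd z.
\end{equation*}
By (C), the polynomial $W$ has non-negative coefficients, and
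\begin{equation}\label{eq:degree}
\deg W+\dim Z=(|\beta|+2|P_Q|)+(|\beta|+2|P_R|)=h.
\end{equation}

The integral $V(\vec L)$ is finite. Indeed, any fixed simple curve in $R$ or $\beta$ can be pushed into the graph formed by the geodesics of $\vec\gamma$, so its length is bounded on $A(\vec L)$. This bounds the length coordinates. Once these are fixed, each $\tau_p$ is confined to an interval of bounded length, by Lemma~\ref{lem:twist} applied to a simple curve in $R$ that crosses $p$ and no other curve of $P$.

\subsection{Growth of the volume}
From now on we assume that $T=T(\vec\gamma;\vec L)\ge2$. We begin by showing that the curves in $\beta$ are usually long.

\begin{lemma}\label{lem:slab}
For $p\in\beta$ and $s>0$ we have
\begin{equation*}
\int_{A(\vec L)\cap\{x_p\le s\}}W(\vec x)\dd z\ll\frac sT\,V(\vec L).
\end{equation*}
\end{lemma}

\begin{proof}
By (B), the point $z_1=Tz_0$ lies in $A(\vec L)$. Its $x_p$-coordinate $t$ is at least $T$ times the systole of $X$. Let $\phi(y)$ be the integral of $W$ over the slice $A(\vec L)\cap\{x_p=y\}$.

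For $1/2\le u\le1$, the map $z\mapsto uz+(1-u)z_1$ sends the slice at $y$ into the slice at $uy+(1-u)t$. It multiplies the measure on slices by $u^{\dim Z-1}$ and the value of $W$ by at least $u^{\deg W}$. If $y\le t/2$, it follows that $\phi\ge2^{-h}\phi(y)$ on an interval of length at least $t/4$. Hence $\phi(y)\le2^{h+2}V(\vec L)/t$. This proves the lemma for $s\le t/2$, and otherwise it is trivial.
\end{proof}

\begin{proof}[Proof of the existence of $v$ and of \eqref{eq:homogeneous} and \eqref{eq:upper}]
Let $W^{\mathrm{top}}$ be the homogeneous part of $W$ of highest degree, and put
\begin{equation*}
I(\vec L)=\int_{A(\vec L)}W^{\mathrm{top}}(\vec x)\dd z.
\end{equation*}
By \eqref{eq:degree}, the measure $W^{\mathrm{top}}\dd z$ is homogeneous of degree $h$. It does not decrease under translation by an element of $Z$. For $r\ge1$, the stretch inequality (B) and the convexity (A) give, respectively,
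\begin{equation*}
rA(\vec L)\subseteq A(r\vec L)
\quad\text{and}\quad
\Bigl(1-\frac1r\Bigr)z_0+\frac1rA\Bigl(r\Bigl(1-\frac1T\Bigr)\vec L\Bigr)\subseteq A(\vec L).
\end{equation*}
By the first inclusion, $r^{-h}I(r\vec L)$ increases to a limit $I_\infty(\vec L)$. By the second, $r^{-h}I(r(1-1/T)\vec L)\le I(\vec L)$. Therefore
\begin{equation}\label{eq:sandwich}
(1-1/T)^hI_\infty(\vec L)\le I(\vec L)\le I_\infty(\vec L).
\end{equation}
In particular, the limit is finite. It is positive because $z_0$ is an interior point of $A(\vec L)$.

Every component of $Q$ has a boundary curve in $\beta$. Hence (C) gives $W=W^{\mathrm{top}}(1+O(1/T))$ on the set where all $x_p$ exceed $T^{1/2}$. Applying Lemma~\ref{lem:slab} to the rest of $A(\vec L)$, we obtain
\begin{equation*}
0\le V(\vec L)-I(\vec L)\ll T^{-1/2}V(\vec L).
\end{equation*}
Replacing $\vec L$ by $r\vec L$ and letting $r\to\infty$ shows that $v(\vec L)$ exists and equals $I_\infty(\vec L)$. By rescaling, it exists for every $\vec L$ and is homogeneous of degree $h$. The last estimate and \eqref{eq:sandwich} now give \eqref{eq:homogeneous}.

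For \eqref{eq:upper}, take a compact neighbourhood $U$ of $X$ in $\Tc$ and a constant $C\ge1$ with $\ell_Y\le CF$ for all $Y\in U$. Then $N_F(\vec L)\le N_Y(C\vec L)$ on $U$, and averaging gives $N_F(\vec L)\ll V(C\vec L)\ll_Fv(\vec L)$.
\end{proof}

\subsection{Bounds in the thin part}
We shall lengthen short curves by twisting. To remain close to $\tilde A(\vec L)$, we must twist along curves that seldom meet $\vec\gamma$. The next lemma provides them by the usual surgery of arcs into a subsurface.

\begin{lemma}\label{lem:D}
There is a set $\Dc$ of $O(1)$ simple curves, each belonging to $\beta$ or lying in $R$, with the following properties.
\begin{enumerate}
\item[(i)] We have $\iota(\delta,\gamma_i)\ll\ell_X(\gamma_i)$ for all $\delta\in\Dc$ and all $i$.
\item[(ii)] Every simple curve belongs to $\beta$, lies in $Q$, or crosses a curve of $\Dc$.
\end{enumerate}
\end{lemma}

\begin{proof}
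Fix, independently of $\vec\gamma$, a finite set $\Sigma$ of simple closed geodesics on $X$ such that every simple curve crosses one of them. Put into $\Dc$ all curves of $\beta$ and those curves of $\Sigma$ that lie in $R$.

Each remaining $\sigma\in\Sigma$ meets a component $R'$ of $R$ in disjoint geodesic arcs, which fall into $O(1)$ isotopy classes. Choose an arc $e$ from each class. A regular neighbourhood of the union of $e$ and the boundary components of $R'$ that it meets is a pair of pants $\Pi_e$. Add to $\Dc$ those boundary curves of $\Pi_e$ that are non-peripheral in $R'$. Such a curve $\delta$ runs along $e$ at most twice and otherwise along $\partial R'$. Thus $\iota(\delta,\gamma_i)\le2\iota(\sigma,\gamma_i)$, and (i) follows from \eqref{eq:intersection}.

For (ii) it suffices to consider a simple curve $\eta$ in $R$. It crosses some $\sigma\in\Sigma$. If $\sigma\notin\Dc$, then $\eta$ has positive intersection number with one of the chosen arcs $e$. It can therefore not be isotoped out of $\Pi_e$. Since every simple curve in a pair of pants is parallel to the boundary, $\eta$ crosses a boundary curve of $\Pi_e$, and this curve lies in $\Dc$.
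\end{proof}

\begin{proof}[Proof of \eqref{eq:thin}]
By \eqref{eq:unfold}, we have to bound the volume of the set of $Y\in\tilde A(\vec L)$ that carry a curve $\eta$ shorter than $\varepsilon$. We distinguish the three cases of Lemma~\ref{lem:D}(ii).

The case $\eta\in\beta$ contributes $O(\varepsilon V(\vec L))$ by Lemma~\ref{lem:slab}.

Suppose that $\eta$ lies in a component $Q'$ of $Q$, and let $x$ be the largest boundary length of $Q'$. By Mirzakhani's integration formula \cite{Mir07} and (C), the corresponding part of the moduli space of $Q'$ has volume
\begin{equation*}
\ll\sum_{\eta}\int_0^\varepsilon y\,V_{Q'\setminus\eta}(\vec x,y,y)\dd y\ll\varepsilon^2(1+x)^{2\xi(Q')}\ll\varepsilon^2V_{Q'}(\vec x).
\end{equation*}
Here $\eta$ runs over the finitely many types of simple curves in $Q'$, and volumes are multiplied over components. In view of \eqref{eq:W}, this case contributes $O(\varepsilon^2V(\vec L))$.

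It remains to treat, for $\delta\in\Dc$, the set $E$ of $Y\in\tilde A(\vec L)$ on which a curve shorter than $\varepsilon$ crosses $\delta$. As $G$ fixes $\delta$, the twist flow $Y\mapsto Y_t$ along $\delta$ descends to $\Tc/G$. It preserves $\vol$, so that
\begin{equation}\label{eq:flow}
\vol(E)=\int_{\Tc/G}\bigl|\{t\in[0,1]:Y_t\in E\}\bigr|\dd\vol(Y).
\end{equation}
If $T_0$ is large enough, then $\iota(\delta,\gamma_i)\le L_i$ for all $i$. By Lemma~\ref{lem:twist}, the integrand then vanishes outside $\tilde A(2\vec L)$.

To bound the integrand, fix $Y\in\Tc$ and consider the curves $\eta$ that cross $\delta$ and satisfy $\ell_{Y_t}(\eta)<\varepsilon$ for some $t\in[0,1]$. By the second inequality of Lemma~\ref{lem:twist}, the set of such $t$ has diameter at most $2\varepsilon/\iota(\eta,\delta)$. By the first, $\eta$ has length at most $1$ for all $t$ in a subinterval of $[0,2]$ of length $1/(2\iota(\eta,\delta))$. At any time at most $\xi$ curves are this short, so $\sum_\eta1/\iota(\eta,\delta)\le4\xi$.

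The integrand in \eqref{eq:flow} is thus at most $8\xi\varepsilon$, and $\vol(E)\le8\xi\varepsilon V(2\vec L)$. Together with \eqref{eq:homogeneous}, this completes the proof of Theorem~\ref{thm:average}.
\end{proof}

\section{Counting on a fixed surface}\label{sec:fixed}

\subsection{Invariant measures}
Let $\Gamma$ be a multicurve whose components are simple and disjoint, and let $S'$ be a possibly empty union of components of $S\setminus\Gamma$. The space $\ML(S')$ of measured laminations in the interior of $S'$ carries its own Thurston measure. This measure is homogeneous of degree $2\xi(S')$, where complexities are added over components, and it is a point mass at $0$ if $\xi(S')=0$. Push it forward to $\ML$ under $\lambda\mapsto\lambda+\Gamma$, and let $\mu^{[S',\Gamma]}$ be the sum of the distinct $\Mod$-translates of the result.

\begin{theorem}[{Lindenstrauss--Mirzakhani \cite[Thm.~1.1]{LM}; see also \cite{EM}}]\label{thm:LM}
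Every locally finite, $\Mod$-invariant, ergodic measure on $\ML\setminus\{0\}$ is a multiple of $\Th$ or of one of the measures $\mu^{[S',\Gamma]}$.
\end{theorem}

The measures of the second kind can be recognized in the thin part of moduli space.

\begin{proposition}\label{prop:criterion}
Let $\mu$ be a locally finite $\Mod$-invariant measure on $\ML$ with $\mu(\{0\})=0$. Suppose that
\begin{equation}\label{eq:criterion}
\int_{\Mc_\varepsilon}\mu(\{\ell_Y<r\})\dd Y\ll\varepsilon r^h
\end{equation}
for all $r>0$ and $0<\varepsilon\le1/2$. Then $\mu$ is a multiple of $\Th$.
\end{proposition}

\begin{proof}
For an invariant measure $\mu'$ on $\ML$, put
\begin{equation*}
\Theta(\mu')=\lim_{\varepsilon\to0}\,\liminf_{r\to0}\;r^{-h}\int_{\Mc_\varepsilon}\mu'(\{\ell_Y<r\})\dd Y,
\end{equation*}
where $r$ runs through the reciprocals of the positive integers. Decompose $\mu$ into ergodic invariant measures \cite{GS}. Almost all components are locally finite. By \eqref{eq:criterion} and Fatou's lemma, almost all of them satisfy $\Theta=0$. In view of Theorem~\ref{thm:LM}, it suffices to show that $\Theta(\mu')>0$ for $\mu'=\mu^{[S',\Gamma]}$. In the rest of the proof, constants may depend on $S'$ and $\Gamma$.

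Let $\eta_1,\dots,\eta_s$ be the components of $\Gamma$, so that $s\ge1$ and $s+\xi(S')\le\xi$. Extend them to a pants decomposition $P$, and use the customary Fenchel--Nielsen coordinates, in which twists are measured between the seams. For $0<u\le1$, let $U_u\subset\Tc$ be the set on which each $\eta_i$ has length at most $u$, the other curves of $P$ have length in $[1,2]$, and the twist along each $p\in P$ lies in $[0,\ell_p)$. Its volume is $\gg u^{2s}$.

The map $U_1\to\Mc$ has fibres of bounded size. Indeed, a hyperbolic structure on $S$ has $O(1)$ simple curves of length at most $2$, and the Dehn twists about $P$ generate a subgroup of finite index in the stabilizer of $P$.

Moreover, $\ell_Y(\lambda)\ll\ell_X(\lambda)$ for all $Y\in U_1$ and $\lambda\in\ML(S')$. This holds because the structures induced on $S'$ stay in a compact part of the Teichm\"uller space of $S'$ in which boundary lengths are allowed to vanish, and the length pairing with $\ML(S')$ is continuous on that space.

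Now take $u=\kappa r$ with a small constant $\kappa>0$, so that $\ell_Y(\Gamma)<r/2$ on $U_u$. For $Y\in U_u$ we then have $\mu'(\{\ell_Y<r\})\gg r^{2\xi(S')}$. If $r\le1$ is so small that $u<\varepsilon$, then $U_u$ maps into $\Mc_\varepsilon$, and
\begin{equation*}
\int_{\Mc_\varepsilon}\mu'(\{\ell_Y<r\})\dd Y\gg r^{2s+2\xi(S')}\ge r^h.
\end{equation*}
The implicit constant is independent of $\varepsilon$, so $\Theta(\mu')>0$.
\end{proof}

\subsection{Limits of counting measures}
We now prove Theorem~\ref{thm:main}. Take any sequence $(\vec\gamma^{(j)},\vec L^{(j)})$ with $T_j=T(\vec\gamma^{(j)};\vec L^{(j)})\to\infty$, and write $v_j=v(\vec\gamma^{(j)};\vec L^{(j)})$. It is enough to find a subsequence along which $N_F(\vec\gamma^{(j)};\vec L^{(j)})/v_j\to c_F$.

Consider the $\Mod$-invariant measures
\begin{equation*}
\nu_j=\frac1{v_j}\sum_{\vec\alpha\in\Mod\cdot\vec\gamma^{(j)}}\delta_{(\alpha_1/L^{(j)}_1,\dots,\alpha_k/L^{(j)}_k)}
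\end{equation*}
on $\Cc^k$ and the compact sets $\Bc_F(r)=\{\vec\lambda\in\Cc^k:\max_iF(\lambda_i)\le r\}$. By \eqref{eq:upper}, we have
\begin{equation}\label{eq:balls}
\nu_j(\Bc_F(r))=\frac{N_F(\vec\gamma^{(j)};r\vec L^{(j)})}{v_j}\ll_Fr^h
\qquad\text{whenever }rT_j\ge T_0.
\end{equation}
After passing to a subsequence, $\nu_j$ therefore converges vaguely to an invariant Radon measure $\nu$. Taking $r$ small in \eqref{eq:balls} shows that $\nu(\{\vec0\})=0$.

Intersection numbers are invariant under $\Mod$. By \eqref{eq:intersection}, every $\vec\lambda$ in the support of $\nu_j$ thus satisfies $\iota(\lambda_i,\lambda_{i'})\ll T_j^{-2}$ for all $i$ and $i'$. Hence $\lambda=\lambda_1+\dots+\lambda_k$ is a measured lamination for every $\vec\lambda$ in the support of $\nu$.

Let $\mu$ be the image of $\nu$ under the proper map $\vec\lambda\mapsto\lambda$. It is a locally finite invariant measure on $\ML$ with no atom at $0$. The set of $\vec\lambda$ with $\ell_Y(\lambda)<r$ is open and contained in $\Bc_{\ell_Y}(r)$. Consequently, Fatou's lemma and \eqref{eq:thin} give
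\begin{equation*}
\int_{\Mc_\varepsilon}\mu(\{\ell_Y<r\})\dd Y
\le\liminf_{j\to\infty}\frac1{v_j}\int_{\Mc_\varepsilon}N_Y(\vec\gamma^{(j)};r\vec L^{(j)})\dd Y\ll\varepsilon r^h.
\end{equation*}
By Proposition~\ref{prop:criterion}, $\mu$ is a multiple of $\Th$.

We recover $\nu$ from $\mu$ as in \cite{ES24}, using Masur's theorems that $\Th$-almost every lamination is uniquely ergodic \cite{Mas82} and that $\Th$ is ergodic under $\Mod$ \cite{Mas85}. By the first, $\nu$-almost every tuple has the form $(s_1\lambda,\dots,s_k\lambda)$ with $\vec s$ in the simplex $\Delta=\{\vec s\in\RR_{\ge0}^k:\sum_is_i=1\}$. For a Borel set $E\subseteq\Delta$, restrict $\nu$ to the tuples with $\vec s\in E$ and push it forward to $\ML$. The result is invariant and at most $\mu$, so by ergodicity it equals $\sigma(E)\Th$ for a number $\sigma(E)$. Then $\sigma$ is a finite measure on $\Delta$, and $\nu$ is the image of $\sigma\otimes\Th$. It follows that
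\begin{equation*}
\nu(\Bc_F(r))=C\,r^h\,\Th(\{F\le1\}),\quad\text{where}\quad C=\int_\Delta(\max\nolimits_is_i)^{-h}\dd\sigma
\end{equation*}
does not depend on $F$. As this is continuous in $r$, the boundary of $\Bc_F(1)$ is a null set for $\nu$. Hence
\begin{equation}\label{eq:limit}
N_F(\vec\gamma^{(j)};\vec L^{(j)})/v_j\longrightarrow C\,\Th(\{F\le1\})
\end{equation}
for every length function $F$.

To find $C$, take $F=\ell_Y$ and integrate \eqref{eq:limit} over $\Mc\setminus\Mc_\varepsilon$. This set is the image of a compact subset of $\Tc$, on which $\ell_Y\gg_\varepsilon\ell_X$. By \eqref{eq:balls}, the convergence is therefore bounded. From \eqref{eq:homogeneous} and \eqref{eq:thin} we obtain
\begin{equation*}
C\int_{\Mc\setminus\Mc_\varepsilon}\Th(\{\ell_Y\le1\})\dd Y=1+O(\varepsilon).
\end{equation*}
Letting $\varepsilon\to0$ shows that the limit in \eqref{eq:limit} is $c_F$. This completes the proof of Theorem~\ref{thm:main}.\qed

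\section{Products of lengths}\label{sec:product}

We now turn to Theorem~\ref{thm:product}. In this section implicit constants may depend on $\vec\gamma$, $\vec w$ and $F$, and $\NN$ denotes the positive integers.

\subsection{From boxes to hyperbolic regions}

\begin{lemma}\label{lem:hyperbola}
Let $\rho$ be a measure on $(1,\infty)^b$, and put $M(\vec L)=\rho(\{\vec x:x_j\le L_j\text{ for all }j\})$. Suppose that $M(\vec L)\ll L_1\cdots L_b$ for all $\vec L$, and that $M(\vec L)/(L_1\cdots L_b)\to c\ge0$ as $\min_jL_j\to\infty$. Then
\begin{equation*}
\rho(\{x_1\cdots x_b\le H\})=\Bigl(\frac{c}{(b-1)!}+o(1)\Bigr)H(\log H)^{b-1}.
\end{equation*}
The same holds if we impose fixed lower bounds on the $x_j$.
\end{lemma}

\begin{proof}
Imposing lower bounds changes $M(\vec L)$ by $O(L_1\cdots L_b/\min_jL_j)$, so the last assertion follows from the first.

Fix $\theta>1$ and consider the boxes $\prod_j(\theta^{t_j-1},\theta^{t_j}]$ with $\vec t\in\NN^b$. Each has measure $O(\theta^{|\vec t|_1})$. By inclusion--exclusion, its measure is $(c(1-1/\theta)^b+o(1))\theta^{|\vec t|_1}$ as $\min_jt_j\to\infty$. The number of $\vec t$ with $|\vec t|_1=u$ is asymptotic to $u^{b-1}/(b-1)!$, and only $o(u^{b-1})$ of them have an entry below any given bound. Summing over $u$, we find that the boxes with $|\vec t|_1\le U$, for $U\in\NN$, have total measure
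\begin{equation*}
\Bigl(\frac{c(1-1/\theta)^{b-1}}{(b-1)!}+o(1)\Bigr)\theta^UU^{b-1}.
\end{equation*}
The region $x_1\cdots x_b\le H$ contains all boxes with $|\vec t|_1\le\log H/\log\theta$, and it is covered by those with $|\vec t|_1\le\log H/\log\theta+b$. As $H\to\infty$, every limit point of its measure divided by $H(\log H)^{b-1}$ thus lies between $\theta^{-1}$ and $\theta^b$ times
\begin{equation*}
\frac{c}{(b-1)!}\Bigl(\frac{1-1/\theta}{\log\theta}\Bigr)^{b-1}.
\end{equation*}
Now let $\theta\to1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:product}}
After rescaling $F$, we may assume that $F>1$ on all simple curves. Put $q_i=aw_i$ and $H=B^a$, so that we are counting the tuples with $\prod_iF(\alpha_i)^{q_i}\le H$.

\subsubsection*{The exponents}
In the notation of Section~\ref{sec:reduction}, we have $\beta=\{\gamma_1,\dots,\gamma_k\}$, $R=\emptyset$ and $A(\vec L)=\prod_i(0,L_i]$. Hence
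\begin{equation}\label{eq:polynomial}
v(\vec\gamma;\vec L)=\int_{A(\vec L)}W^{\mathrm{top}}(\vec x)\dd\vec x=\sum_{\vec m\in\Ec}v_{\vec m}\vec L^{\vec m}
\end{equation}
with all $v_{\vec m}>0$. By \eqref{eq:W} and (C), the exponents $\vec m\in\Ec$ are exactly those obtained as follows. Each component $Q'$ of $S\setminus\beta$ distributes $\xi(Q')$ units among the curves adjacent to it, and $m_i$ is $2$ plus twice the number of units received by $\gamma_i$.

Since $\xi(S_i)=1+\sum_{Q'}\xi(Q')$, with the sum taken over the components adjacent to $\gamma_i$, we have $m_i\le2\xi(S_i)\le q_i$. The first inequality is an equality if and only if every adjacent component gives all its units to $\gamma_i$. Writing $J(\vec m)=\{i:m_i=q_i\}$, we conclude that $b=\max_{\vec m\in\Ec}|J(\vec m)|$.

By \eqref{eq:upper}, applied to a fixed large multiple of $\vec L$, we also have
\begin{equation}\label{eq:allboxes}
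N_F(\vec\gamma;\vec L)\ll\sum_{\vec m\in\Ec}\vec L^{\vec m}\qquad\text{for all }\vec L\in[1,\infty)^k.
\end{equation}

\subsubsection*{Negligible ranges}
Sort the tuples that we are counting according to the vector $\vec t\in\NN^k$ with $\mathrm e^{t_i-1}<F(\alpha_i)\le\mathrm e^{t_i}$. Then $\vec q\cdot\vec t\le\log H+O(1)$. By \eqref{eq:allboxes}, each $\vec t$ accounts for $O(\sum_{\vec m}\mathrm e^{\vec m\cdot\vec t})$ tuples.

Fix $\vec m\in\Ec$. If $J(\vec m)$ is empty, then the sum of $\mathrm e^{\vec m\cdot\vec t}$ over these $\vec t$ is $o(H)$. Otherwise, summing over $t_j$ for any one $j\in J(\vec m)$ gives
\begin{equation}\label{eq:onesum}
\ll H\exp\Bigl(-\sum_{i\notin J(\vec m)}(q_i-m_i)t_i\Bigr),
\end{equation}
and every other coordinate in $J(\vec m)$ takes $O(\log H)$ values. The whole count is therefore $O(H(\log H)^{b-1})$, and the $\vec m$ with $|J(\vec m)|<b$ contribute $o(H(\log H)^{b-1})$ to this bound.

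For $C\in\NN$, call $\vec\alpha$ \emph{$C$-regular} if exactly $b$ of the $t_i$ exceed $C$. Let $|J(\vec m)|=b$. A tuple that is not $C$-regular falls into one of two cases. In the first, $t_i>C$ for some $i\notin J(\vec m)$, and \eqref{eq:onesum} saves a factor $\mathrm e^{-\omega C}$ with a fixed $\omega>0$. In the second, $t_i\le C$ for all $i\notin J(\vec m)$ and for some $i\in J(\vec m)$. The sum is then $O_C(1)$ if $b=1$ and $O_C(H(\log H)^{b-2})$ if $b\ge2$. Altogether, the number of tuples that are not $C$-regular is at most
\begin{equation}\label{eq:irregular}
\bigl(O(\mathrm e^{-\omega C})+o_C(1)\bigr)H(\log H)^{b-1}.
\end{equation}

\subsubsection*{The main term}
Fix a set $J$ of $b$ indices, with complement $I$, and a subtuple $\vec\alpha_I\in\Mod\cdot\vec\gamma_I$. Let $M(\vec\alpha_I;\vec L_J)$ be the number of its completions to a tuple in $\Mod\cdot\vec\gamma$ with $F(\alpha_j)\le L_j$ for $j\in J$. By \eqref{eq:allboxes},
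\begin{equation}\label{eq:Mbound}
M(\vec\alpha_I;\vec L_J)\ll_{\vec\alpha_I}\prod_{j\in J}L_j^{q_j}.
\end{equation}

The completions form one orbit under the stabilizer of $\vec\alpha_I$. They therefore form finitely many orbits under the product of the pure mapping class groups of the components $S'$ of $S\setminus\vec\alpha_I$, regarded as punctured surfaces. Each of these orbits is a product of orbits of tuples of disjoint simple curves on the surfaces $S'$. The restriction of $F$ to $\ML(S')$ extends to a length function for $S'$, by Tietze's theorem on the projectivized cone of currents.

We may thus apply Theorem~\ref{thm:main} and \eqref{eq:polynomial} on each $S'$ that contains one of the curves. As $\min_jL_j\to\infty$, the number $M(\vec\alpha_I;\vec L_J)$ is then asymptotic to a polynomial in $\vec L_J$ with non-negative coefficients. By \eqref{eq:Mbound}, this polynomial has degree at most $q_j$ in $L_j$. Consequently, the limit
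\begin{equation*}
c(\vec\alpha_I)=\lim_{\min_jL_j\to\infty}M(\vec\alpha_I;\vec L_J)\prod_{j\in J}L_j^{-q_j}\ge0
\end{equation*}
exists.

Only finitely many $\vec\alpha_I$ satisfy $F(\alpha_i)\le\mathrm e^C$ for all $i\in I$. For each of them, apply Lemma~\ref{lem:hyperbola} with $x_j=F(\alpha_j)^{q_j}$. The number of $C$-regular tuples is then $(c_C+o_C(1))H(\log H)^{b-1}$, where
\begin{equation*}
c_C=\frac1{(b-1)!}\sum_{|J|=b}\ \sum_{\substack{\vec\alpha_I\in\Mod\cdot\vec\gamma_I\\F(\alpha_i)\le\mathrm e^C\ \forall i\in I}}c(\vec\alpha_I).
\end{equation*}
The sequence $c_C$ is non-decreasing, and it is bounded by the upper bound for the whole count. Let $c_\infty$ be its limit. Letting $C\to\infty$ in \eqref{eq:irregular}, we see that the whole count is $(c_\infty+o(1))H(\log H)^{b-1}$.

To show that $c_\infty>0$, take $J=J(\vec m)$ of size $b$. Let $C$ be large, and put $L_i=\mathrm e^C$ for $i\in I$. By Theorem~\ref{thm:main} and \eqref{eq:polynomial}, we have $N_F(\vec\gamma;\vec L)\gg\prod_{j\in J}L_j^{q_j}$ whenever $L_j\ge\mathrm e^C$ for all $j\in J$. The left-hand side is a finite sum of terms $M(\vec\alpha_I;\vec L_J)$, so some $c(\vec\alpha_I)$ is positive. This proves the asymptotic formula, with $c=a^{b-1}c_\infty$.

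Finally, for a pants decomposition we have $v(\vec\gamma;\vec L)=v(\vec\gamma;\vec1)\prod_iL_i^2$. If $\vec w=\vec1$, then $a=2$, $b=\xi$ and $I=\emptyset$. Theorem~\ref{thm:main} gives $c_\infty=c_Fv(\vec\gamma;\vec1)/(\xi-1)!$, and hence \eqref{eq:pants}. That formula is unaffected by our rescaling of $F$, because $c_{uF}=u^{-h}c_F$.\qed

\subsection{Examples}
We finish with the two extreme cases of Theorem~\ref{thm:product}.

\subsubsection*{Pants decompositions}
Here $\xi(S_i)=1$ for all $i$, and no complementary component has positive complexity. Hence $a=2/\min_iw_i$, and $b$ is the number of indices at which $w_i$ is minimal. On a closed surface of genus $2$, the number of pants decompositions of either type whose three cuff lengths have product at most $B$ is asymptotic to a multiple of $B^2(\log B)^2$. By \eqref{eq:allboxes}, those whose cuff lengths are within a fixed ratio of each other number only $O(B^2)$.

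\subsubsection*{Non-separating systems}
Let $S$ be closed, let $\gamma_1,\dots,\gamma_k$ have connected complement, and take $\vec w=\vec1$. Then $\xi(S_i)=3g-2-k$, and the complement has positive complexity. The count is therefore asymptotic to $cB^{6g-4-2k}$, with no logarithm. By \eqref{eq:irregular}, it is dominated by tuples with one long component and $k-1$ components of bounded length.

\end{document}
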